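\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ch}{\mathrm{Ch}}

\title{\textbf{Counting Monomials on Distortion Varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kileel, Kukelova, Pajdla and Sturmfels gave two formulas for the degree of a
one-parameter distortion of a projective variety. One uses saturations of an
initial ideal, and the other uses the Chow polytope. We give a short elementary
proof of both. The first is a count of monomials in a basis, which also yields
the Hilbert series and the defining equations. The second follows from a
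triangular change of variables. The proof needs no degenerations of Chow forms
and no geometry on the Grassmannian.
\end{abstract}

\section{Introduction}

Distortion varieties were introduced by Kileel, Kukelova, Pajdla and Sturmfels
\cite{KKPS} to model cameras whose lenses bend straight lines. One starts with a
variety $X \subset \PP^n$ and a vector $u \in \NN^{n+1}$, and one replaces each
coordinate $x_j$ by the list $x_j, x_j\lambda, \ldots, x_j\lambda^{u_j}$, where
$\lambda$ is a new parameter. The degree of the resulting variety $X_{[u]}$
measures the algebraic complexity of estimating the cameras from image data.
The main theorem of \cite{KKPS}, their Theorem~3.2, determines this degree for
arbitrary $X$. The purpose of this note is to simplify its proof.

The idea can be seen in the opening example of \cite{KKPS}.

\begin{example}\label{ex:F}
Let $X \subset \PP^8$ consist of the singular $3\times 3$-matrices, and take
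$u=(0,0,1,0,0,1,1,1,2)$. The coordinate ring of $X_{[u]} \subset \PP^{14}$ is
spanned by the monomials $x^\nu\lambda^i$ with $0 \le i \le u\cdot\nu$. All six
terms of the determinant have $u$-weight $2$, so we can rewrite the multiples of
$x_{11}x_{22}x_{33}$ without violating this inequality. The remaining monomials
form a basis. Counting them, as in Example~\ref{ex:F2} below, gives the Hilbert
series
\[
\frac{1+6t+6t^2+3t^3}{(1-t)^9}.
\]
Hence $X_{[u]}$ has degree $1+6+6+3=16$. \hfill $\diamondsuit$
\end{example}

The proof in \cite{KKPS}, the only one we know of in the literature, has two
stages. First, a linear section of $X_{[u]}$ is turned into a rational curve in a
Grassmannian, which is intersected with the Chow hypersurface of $X$. Genericity
is invoked to ensure that the matrix defining the curve never drops rank, that
the curve avoids the singular locus of the hypersurface, and that there are no
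multiple intersections. This gives the degree in terms of the Chow polytope.
Second, results of Kapranov, Sturmfels and Zelevinsky on Chow forms of initial
ideals \cite[Theorem~2.6, Proposition~3.2, Theorem~3.3]{KSZ} convert the answer
into a sum of degrees of saturations.

We remove the second stage altogether: the count in Example~\ref{ex:F} works for
every $X$, and it produces the saturations directly. From the first stage we
keep one idea of \cite{KKPS}, namely to substitute polynomials in $\lambda$ into
the Chow form. When the coefficients of these polynomials are left as unknowns,
the substitution is merely a change of coordinates. This observation replaces
the analysis of the curve.

Related ideas appear elsewhere. The total weight of the standard monomials of
given degree is the \emph{Hilbert weight} of Evertse and Ferretti \cite{EF}. Its
growth was tied to the Chow form by Mumford \cite[Proposition~2.11]{Mum} and in
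\cite[\S 3]{KSZ}, which is also where the saturations in \cite{KKPS} come from.
Philippon and Sombra \cite[\S IV]{PS} interpret the weight of the Chow form as a
bidegree of a toric deformation of $X$. Eisenbud and Sammartano \cite[\S 2]{ES}
find the Hilbert functions of a different generalization of scrolls by selecting
graded pieces of a ring. None of these results is used below.

Section~\ref{sec2} fixes notation and recalls the classical background.
Section~\ref{sec3} contains the proof of the degree formulas, stated as
Theorem~\ref{thm:degree}. In Theorem~\ref{thm:equations} the same monomial basis
gives the other result of \cite{KKPS} on one-parameter distortions, the
description of their ideals.

\section{Distortions, Initial Ideals and Chow Forms}\label{sec2}

Throughout, $X \subset \PP^n$ is an irreducible variety of dimension $d$, with
prime ideal $I$ in $S=\CC[x_0,\ldots,x_n]$. We fix $u \in \NN^{n+1}$ and put
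$N=n+u_0+\cdots+u_n$.

\subsection{Distortions}

Give $\PP^N$ the coordinates $y_{jk}$, for $0\le j\le n$ and $0\le k\le u_j$. The
\emph{distortion variety} $X_{[u]}$ is the closure of the image of
\[
\phi:\ X\times\CC \,\to\, \PP^N, \qquad y_{jk}=x_j\lambda^k .
\]
We assume that $u_j>0$ and $x_j\notin I$ for some $j$. Otherwise $\phi$ does not
depend on $\lambda$; that case is implicitly excluded in \cite{KKPS}, where
$X_{[u]}$ has dimension $d+1$. For such an index $j$, the map $\phi$ is an
isomorphism over the dense open set $U=X_{[u]}\cap\{y_{j0}\neq 0\}$, with inverse
$x=(y_{00}:\cdots:y_{n0})$, $\lambda=y_{j1}/y_{j0}$. In particular,
$\dim(X_{[u]})=d+1$.

A form vanishes on $X_{[u]}$ exactly when its pullback vanishes on
$X\times\CC$. Thus the homogeneous coordinate ring of $X_{[u]}$ is the subalgebra
\[
R \,=\, \CC[\,x_j\lambda^k : 0\le j\le n,\ 0\le k\le u_j\,]
\,\subset\, (S/I)[\lambda],
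\]
graded by the degree in $x$.

\subsection{Initial ideals}

We write $H_Q(t)$ for the Hilbert series of a standard graded algebra $Q$. If $Q$
has Krull dimension $e$, then $H_Q$ has a pole of order $e$ at $t=1$, and the
value of $(1-t)^eH_Q(t)$ there is the \emph{degree} of $Q$, or of its defining
ideal. The unit ideal has degree $0$.

Fix a term order that \emph{refines} $-u$. This means that $x^\mu\succ x^\nu$
whenever $|\mu|=|\nu|$ and $u\cdot\mu<u\cdot\nu$. Let $M=\mathrm{in}_{-u}(X)$ be
the initial ideal of $I$ in this order. The monomials outside $M$ are called
\emph{standard}. They form a basis of $S/I$.

Every component of $V(M)\subset\PP^n$ has dimension $d$; see \cite{KS}. Indeed,
$S/M$ is the quotient of an affine domain of dimension $d+2$ by one element
\cite[Theorem~15.17]{Eis}, so this is Krull's principal ideal theorem. Hence each
saturation $M:x_j^\infty$ is either the unit ideal or defines a scheme of
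dimension $d$. In both cases,
\begin{equation}\label{eq:satdegree}
\deg(M:x_j^\infty) \,=\, (1-t)^{d+1}\,H_{S/(M:x_j^\infty)}(t)\,\big|_{t=1}.
\end{equation}

\subsection{Chow forms}

We recall the construction in \cite[Chapter~3]{GKZ}. Let $\mathcal{A}$ be the
affine space of $(d+1)\times(n+1)$-matrices $A=(a_{ij})$. Annihilating a given
point of $X$ imposes $d+1$ independent linear conditions on $A$, and annihilating
two distinct points imposes $2d+2$. So the pairs $(x,A)\in X\times\mathcal{A}$
with $Ax=0$ form an irreducible variety of dimension $\dim(\mathcal{A})-1$, while
the triples $(x,x',A)$ with $x\ne x'$ and $Ax=Ax'=0$ form a variety of dimension
at most $\dim(\mathcal{A})-2$. Projecting to $\mathcal{A}$, we obtain two facts.
\begin{itemize}
\item[(a)] The matrices that annihilate a point of $X$ are the zeros of an
irreducible polynomial $\Ch_X(A)$, the \emph{Chow form} of $X$.
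\item[(b)] The matrices that annihilate two or more points of $X$ lie in a closed
subset $\mathcal{B}\subset\mathcal{A}$ of codimension at least $2$.
\end{itemize}
The \emph{weight} of a monomial in the $a_{ij}$ is the vector $w\in\NN^{n+1}$ of
its degrees in the columns of $A$. The weights of the terms of $\Ch_X$ have the
\emph{Chow polytope} as their convex hull. This agrees with the definition in
Pl\"ucker coordinates, because each term of the minor with columns
$i_0,\ldots,i_d$ has weight $e_{i_0}+\cdots+e_{i_d}$.

\section{Degrees and Equations}\label{sec3}

The following is \cite[Theorem~3.2]{KKPS}.

\begin{theorem}\label{thm:degree}
For any term order refining $-u$, with initial ideal $M=\mathrm{in}_{-u}(X)$, we
have
\[
\deg(X_{[u]}) \,\,=\,\, \sum_{j=0}^n u_j\cdot\deg(M:x_j^\infty)
\,\,=\,\, \max\,\{\,u\cdot w \,:\, w \text{ in the Chow polytope of } X\,\}.
\]
\end{theorem}

Call a monomial $x^\nu\lambda^i$ \emph{admissible} if $0\le i\le u\cdot\nu$. The
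admissible monomials are exactly the products of the generators $x_j\lambda^k$.

\begin{lemma}\label{lem:basis}
The admissible monomials $x^\nu\lambda^i$ with $x^\nu$ standard form a basis of $R$.
\end{lemma}

\begin{proof}
They are linearly independent in $(S/I)[\lambda]$. To see that they span $R$,
take any admissible $x^\nu\lambda^i$. Modulo $I$, the monomial $x^\nu$ is a linear
combination of standard monomials $x^{\rho}\preceq x^\nu$ of the same degree.
These satisfy $u\cdot\rho\ge u\cdot\nu\ge i$, so each $x^{\rho}\lambda^i$ is
admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
\emph{The saturation formula.}
Each standard monomial $x^\nu$ contributes $1+\sum_j u_j\nu_j$ elements to the
basis in Lemma~\ref{lem:basis}. Here $\nu_j$ is the number of $k\ge1$ for which
$x_j^k$ divides $x^\nu$. The standard multiples of $x_j^k$ are the monomials
$x_j^kx^\rho$ with $x^\rho\notin M:x_j^k$. Therefore
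\begin{equation}\label{eq:series}
H_R(t) \,\,=\,\, H_{S/M}(t) \,+\,
\sum_{j=0}^n u_j \sum_{k\ge1} t^k\,H_{S/(M:x_j^k)}(t).
\end{equation}
Choose $r\ge1$ such that $M:x_j^r=M:x_j^\infty$ for all $j$. In the inner sum,
the terms with $k\ge r$ add up to $\frac{t^r}{1-t}\,H_{S/(M:x_j^\infty)}(t)$. The
finitely many other terms on the right of (\ref{eq:series}) come from quotients
of $S/M$, so their poles at $t=1$ have order at most $d+1$. Multiply by
$(1-t)^{d+2}$ and set $t=1$. By (\ref{eq:satdegree}), the result is
$\deg(X_{[u]})=\sum_j u_j\cdot\deg(M:x_j^\infty)$.

\medskip\noindent
\emph{The Chow polytope formula.}
Consider $d+1$ linear forms $\sum_{j,k}\alpha_{ijk}\,y_{jk}$, for $i=0,\ldots,d$,
and let $\mathcal{L}$ be the affine space of their coefficients $\alpha$. For
general $\alpha$ they have $\deg(X_{[u]})$ common zeros on $X_{[u]}$, all in $U$.
So $\deg(X_{[u]})$ is the number of pairs $(x,\lambda)\in X\times\CC$ with $Ax=0$,
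where
\begin{equation}\label{eq:shear}
a_{ij} \,\,=\,\, \alpha_{ij0}+\alpha_{ij1}\lambda+\cdots+\alpha_{iju_j}\lambda^{u_j}.
\end{equation}

Replacing each $\alpha_{ij0}$ by $a_{ij}$, and keeping $\lambda$ and the other
$\alpha_{ijk}$, is a polynomial change of coordinates on $\mathcal{L}\times\CC$
with a polynomial inverse. In the new coordinates, the map
$(\alpha,\lambda)\mapsto A$ is a coordinate projection. By (a), the polynomial
$P(\alpha,\lambda)=\Ch_X(A)$ is therefore irreducible. By (b), the preimage of
$\mathcal{B}$ has codimension at least $2$ in $\mathcal{L}\times\CC$, so it misses
the line $\{\alpha\}\times\CC$ for general $\alpha$.

Since $P$ is irreducible and the characteristic is zero, $P(\alpha,\cdot)$ has
$\deg_\lambda(P)$ distinct roots for general $\alpha$. Since $\mathcal{B}$ is
avoided, each root belongs to exactly one $x\in X$. Thus
$\deg(X_{[u]})=\deg_\lambda(P)$.

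Under (\ref{eq:shear}), a term of $\Ch_X$ of weight $w$ acquires degree
$u\cdot w$ in $\lambda$. Let $e$ be the largest of these degrees. The coefficient
of $\lambda^e$ in $P$ is the sum of the terms of $\Ch_X$ with $u\cdot w=e$, with
each variable $a_{ij}$ renamed $\alpha_{iju_j}$. This is not zero, so
$\deg_\lambda(P)=e$.
\end{proof}

The proof gives more than the degree, since (\ref{eq:series}) is the entire
Hilbert series of $X_{[u]}$. It also shows that the sum of $u\cdot\nu$ over the
standard monomials of degree $m$ equals
\[
\dim R_m-\dim (S/I)_m \,\,=\,\, e\cdot\frac{m^{d+1}}{(d+1)!}+O(m^d).
\]
So the theorem of Mumford mentioned in the Introduction comes out as a consequence.

\begin{example}\label{ex:F2}
In Example~\ref{ex:F} we may take $M=\langle x_{11}x_{22}x_{33}\rangle$. For
$k\ge1$, the ideal $M:x_{ij}^k$ is generated by one monomial, of degree $3$ if
$i\ne j$ and of degree $2$ if $i=j$. The off-diagonal entries of $u$ sum to $4$,
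and the diagonal entries sum to $2$. Formula (\ref{eq:series}) reads
\[
H_R(t) \,=\, \frac{1-t^3}{(1-t)^9}
+\frac{t}{1-t}\cdot\frac{4(1-t^3)+2(1-t^2)}{(1-t)^9}
\,=\, \frac{1+6t+6t^2+3t^3}{(1-t)^9},
\]
and the saturation formula reads $4\cdot3+2\cdot2=16$. \hfill $\diamondsuit$
\end{example}

\begin{example}
Let $X$ be the conic $V(x_0x_2-x_1^2)$ and $u=(0,1,3)$. Then
$M=\langle x_1^2\rangle$. Its three saturations have degrees $2,0,2$, so
$\deg(X_{[u]})=6$. In terms of the minors $p_{ij}$ of $A$, the Chow form is
$p_{02}^2-p_{01}p_{12}$. The Chow polytope has vertices $(2,0,2)$ and $(1,2,1)$,
where $u$ takes the values $6$ and $5$. \hfill $\diamondsuit$
\end{example}

We close with the equations of $X_{[u]}$. The distortion of $\PP^n$ itself is the
rational normal scroll $\mathcal{S}_u$. Its ideal is generated by the
$\binom{N-n}{2}$ minors of size $2$ of the matrix with columns
$(y_{jk},y_{j,k+1})^\top$, for $0\le k<u_j$; see \cite{EH}. Its coordinate ring
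$T\subset S[\lambda]$ is the span of the admissible monomials.

Let $p$ be an element of the reduced Gr\"obner basis of $I$, with leading
monomial $x^\mu$. For $0\le b\le u\cdot\mu$, every monomial of $\lambda^bp$ is
admissible. Hence some form $p_{[b]}$ in the $y_{jk}$ maps to $\lambda^bp$. We
call $p_{[b]}$ a \emph{distortion} of $p$. It is unique modulo the ideal of
$\mathcal{S}_u$, so the particular choice made in \cite{KKPS} plays no role. The
next statement is \cite[Theorem~3.10]{KKPS}. We borrow the splitting of the
exponent of $\lambda$ from the proof given there.

\begin{theorem}\label{thm:equations}
The quadrics of the scroll $\mathcal{S}_u$ and the distortions $p_{[b]}$ generate
the ideal of $X_{[u]}$. Apart from these quadrics, one needs only generators in
the degrees of the minimal generators of $M$.
\end{theorem}

\begin{proof}
Let $J\subset T$ be the ideal generated by the $\lambda^bp$. We must show that
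the surjection $T/J\to R$ is injective. Suppose $x^\nu\lambda^i$ is admissible
and $x^\nu\in M$. Then $x^\nu=x^\rho x^\mu$, where $x^\mu$ is the leading monomial
of some $p$. Write $i=a+b$ with $0\le a\le u\cdot\rho$ and $0\le b\le u\cdot\mu$.
Subtracting $(x^\rho\lambda^a)(\lambda^bp)\in J$ from $x^\nu\lambda^i$ leaves a
combination of admissible monomials $x^{\nu'}\lambda^i$ with
$x^{\nu'}\prec x^\nu$. By induction, the monomials in Lemma~\ref{lem:basis} span
$T/J$. They are linearly independent in $R$, so the map is injective.
\end{proof}

\end{document}
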